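\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmInt}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Toral rank and the category of the orbit space]{The toral rank conjecture for orbit spaces of small category}
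\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halperin's toral rank conjecture predicts that a finite complex with an almost free action of a torus of rank $r$ has total rational Betti number at least $2^r$.
We prove it, in every rank, when the orbit space has Lusternik--Schnirelmann category at most three or dimension at most seven.
No formality or simple connectivity is assumed.

If the odd Betti numbers vanish below degree $2k+1$, we prove the conjecture for orbit spaces of category at most $2k$, and for those of category at most $3k$ when $r\geq k+10$.
Finally, we show that the underlying statement about dg modules is false when $3k$ is replaced by $3k+1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A free circle action forces the Euler characteristic of a finite complex to vanish, and hence forces some cohomology in positive degree.
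The toral rank conjecture of Halperin \cite{Ha} predicts how this grows with the size of the group: if the torus $T=(S^1)^r$ acts on a finite complex $X$ \emph{almost freely}, that is, with finite stabilizers, then
\[
\dim H^*(X,\QQ)\geq 2^r.
\]
Products of $r$ odd spheres attain the bound.
The conjecture is known for $r\leq3$ (see \cite{AP}), while the classical lower bounds valid for all actions are linear in $r$ (see \cite{Pu}).

Much of the recent progress comes from commutative algebra.
When the orbit space $X/T$ is formal, the problem becomes one about the Betti numbers of a module of finite length \cite{Us}, which Walker solved \cite{Wa}.
Amann and Zoller \cite{AZ} extended this to weaker notions of formality and deduced cases in which the orbit space has small dimension.
VandeBogert \cite{VdB} proved Carlsson's conjecture for elementary abelian $2$-groups, which gives the inequality for free actions on complexes with no $2$-torsion in their homology.
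On the other hand, Iyengar and Walker \cite{IW} showed that the corresponding inequality for arbitrary complexes of free modules is false in characteristic zero.

The aim of this paper is to treat orbit spaces that are not formal, under a bound on their category.
We normalize the Lusternik--Schnirelmann category so that a point has category $0$, and we set
\[
\gamma(X):=\min\left\{\cat(X/T),\ \left\lfloor\tfrac12\dim X/T\right\rfloor\right\}.
\]

\begin{thmInt}
Let $T$ be a torus of rank $r\geq1$ and let $X$ be a connected finite $T$-CW complex with finite stabilizers.
\begin{enumerate}[{\rm(1)}]
\item\label{item:1} If $\gamma(X)\leq3$, then $\dim H^*(X,\QQ)\geq2^r$.
\item\label{item:2} Let $k\geq1$ and assume that $H^m(X,\QQ)=0$ for all odd $m<2k$. Then $\dim H^*(X,\QQ)\geq2^r$ in each of the following cases:
\begin{enumerate}[{\rm(2a)}]
\item $\gamma(X)\leq2k$;
\item $\gamma(X)\leq3k$ and $r\geq k+10$.
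\end{enumerate}
\item\label{item:3} For every $k\geq1$ and every $\epsilon>0$, there are dg modules of type $(k,3k+1)$, over polynomial rings in arbitrarily many variables $r$, whose rank is less than $\epsilon\,2^r$.
\end{enumerate}
\end{thmInt}

The \emph{type} of a dg module is introduced in Definition~\ref{def:type}.
It records the two features of an action that enter the proof: under the hypothesis of Part~\eqref{item:2}, the action gives a module of type $(k,\gamma(X))$ and rank $\dim H^*(X,\QQ)$.

Part~\eqref{item:1} settles the conjecture for all actions of cohomogeneity at most seven.
For comparison, simply connected complexes are automatically formal only up to dimension four, and simply connected closed manifolds only up to dimension six.
The hypothesis on the category also allows orbit spaces of arbitrarily large dimension.

Part~\eqref{item:2} applies, for instance, to $2k$-connected complexes of cohomogeneity at most $4k+1$ in case (2a), and at most $6k+1$ in case (2b).
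For fixed $k$ and $\gamma(X)\leq3k$, the lower bound we obtain is in fact asymptotic to $\binom{2k}{k}2^r$ (see Proposition~\ref{prop:3k}).
The range in (2a) is the one in which Erman \cite{Er} proved the Buchsbaum--Eisenbud--Horrocks conjecture for graded modules; see also \cite{BW} for total Betti numbers in that range.
These results use the Boij--S\"oderberg decomposition of a Betti table, which was also applied to toral rank by Zoller \cite{Zo}.

The difficulty is that the model of a torus action has a single grading, and so it has no Betti table to decompose.
We work instead with the pairing between free complexes and sheaf cohomology due to Eisenbud and Schreyer \cite{ES}, in the derived form given by Eisenbud and Erman \cite{EE}.
It still yields a family of linear inequalities among the Betti numbers of $X$.
We add them up, with Vandermonde determinants as weights, and evaluate the resulting sums by counting tableaux.

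Part~\eqref{item:3} builds on the construction in \cite{IW} and shows that the range $3k$ cannot be enlarged by an argument using only the type.
We do not prove the conjecture in general, nor do we decide the cases $2k<\gamma(X)\leq3k$ with $k\geq2$ and $4\leq r\leq k+9$.
The modules in Part~\eqref{item:3} are not claimed to come from actions.

\subsection*{Plan of the paper}
Section~\ref{sec:setting} translates the hypotheses into algebra.
The basic inequality is established in Section~\ref{sec:ineq}.
It is summed in two different ways in Section~\ref{sec:sum}, which gives Part~\eqref{item:2}.
Part~\eqref{item:1} needs a separate argument in rank at most ten, and is completed in Section~\ref{sec:three}.
The examples for Part~\eqref{item:3} are in Section~\ref{sec:examples}.

\subsection*{Notation}
Cohomology is taken with rational coefficients.
We write $S=\QQ[x_1,\ldots,x_r]$ and $\mm=(x_1,\ldots,x_r)$.
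Each variable has polynomial degree $1$ and cohomological degree $2$.
A complex of graded $S$-modules is viewed as a dg module by placing an element of homological degree $i$ and polynomial degree $j$ in cohomological degree $2j-i$.
The derived category of dg $S$-modules is $\mathrm{D}(S)$.
For semifree resolutions and the functor $\APL$ of polynomial forms we follow \cite{FHT}.

\section{The algebraic setting}\label{sec:setting}

Here we define the class of dg modules to be studied and explain how a torus action produces one.

\subsection{Modules of type $(k,c)$}\label{subsec:type}

By a \emph{minimal module} we mean a dg $S$-module $F$ of the form $S\otimes W$, with $W$ a graded vector space of finite dimension, such that $dF\subseteq\mm F$.
We put
\[
\beta_m:=\dim W^m,\qquad \rk F:=\sum_m\beta_m.
\]

For $c\geq0$, let $G_c$ be the minimal graded free resolution of $S/\mm^{c+1}$.
Its term of homological degree $0$ is $S$.
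For $1\leq i\leq r$, its $i$-th term is generated in polynomial degree $c+i$, hence in cohomological degree $2c+i$.

\begin{defn}\label{def:type}
A minimal module $F$ has \emph{type $(k,c)$} if it contains a cocycle $e$ of degree $0$ with the following properties.
\begin{enumerate}[{\rm(A)}]
\item There is an $S$-linear map $\varepsilon\colon F\to S$ of degree $0$ with $\varepsilon(e)=1$ and $\varepsilon(dF)\subseteq\mm^{k+1}$.
\item There is a morphism of dg modules $G_c\to F$ sending $1$ to $e$.
\end{enumerate}
\end{defn}

Thus the projection $S/\mm^{c+1}\to S/\mm^{k+1}$ factors through $F$ in $\mathrm D(S)$.
Condition (A) implies $\beta_0\geq1$.
A module of type $(k,c)$ has type $(k,c')$ for all $c'\geq c$, because the projection $S/\mm^{c'+1}\to S/\mm^{c+1}$ lifts to the resolutions.

\subsection{The module of an action}\label{subsec:model}

Let $X$ be as in the Main Theorem, let $Y=X\times_TET$ be the Borel construction, and set $A=\APL(Y)$.
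As the stabilizers are finite, the map $Y\to X/T$ is an isomorphism in rational cohomology \cite{AP}.
In particular $H^*(A)$ has finite dimension.

Any cocycles $x_1,\ldots,x_r\in A^2$ make $A$ a dg $S$-algebra.
Let $F=S\otimes W\to A$ be the minimal semifree resolution of $A$ as a dg $S$-module.
Then
\begin{equation}\label{eq:W}
W\cong H^*(\QQ\Lo_SA)\cong H^*\bigl(A\otimes\Lambda(t_1,\ldots,t_r)\bigr),\qquad dt_i=x_i.
\end{equation}
So $W$ has finite dimension, lies in non-negative degrees, and has Euler characteristic $0$.
Moreover $F^0=W^0$ is spanned by a cocycle $e$ mapping to $1\in A$.

If the $x_i$ represent the Chern classes of the principal $T$-bundle $X\times ET\to Y$, then \eqref{eq:W} is the cohomology of $X$, and $F$ is the minimal Hirsch--Brown model of the action \cite{AP}.
In the next two lemmas, the cocycles $x_i$ and their number are arbitrary.

\begin{lem}\label{lem:A}
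Condition {\rm(A)} holds if $\beta_m=0$ for all odd $m<2k$.
It holds with $k=1$ if the classes of the $x_i$ are linearly independent in $H^2(Y)$.
\end{lem}

\begin{proof}
Let $\varepsilon$ be the projection onto $S\otimes W^0$.
For $w\in W^m$, the element $\varepsilon(dw)$ vanishes if $m$ is even, and has polynomial degree $(m+1)/2$ if $m$ is odd.
This gives the first claim.
If $w\in W^1$, then $dw=\ell e$ for a linear form $\ell$, which is therefore exact in $A$.
Under the second hypothesis we get $\ell=0$.
\end{proof}

The following is a module version of the description of rational category by F\'elix and Halperin \cite{FH}.

\begin{lem}\label{lem:B}
Condition {\rm(B)} holds if $\gamma(X)\leq c$.
\end{lem}

\begin{proof}
Suppose first that $\dim X/T\leq2c+1$.
We extend $1\mapsto e$ over the generators of $G_c$ by induction on the homological degree $i\geq1$.
The obstructions lie in $H^{2c+i+1}(F)\cong H^{2c+i+1}(X/T)$, which is zero.

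Suppose now that $\cat(X/T)\leq c$.
Then $Y$ is covered by open sets $U_0,\ldots,U_c$ on each of which all the $x_i$ are exact.
Let $K_j$ be the kernel of the surjection $A\to\APL(U_j)$, and put $J_j=K_0\cap\ldots\cap K_j$.
The ideal $J_c$ consists of the forms vanishing on all simplices subordinate to the cover, so it is acyclic.
The map $S\to\APL(U_j)$ extends to the Koszul resolution of $\QQ$.
Hence $\mm\to\APL(U_j)$ is zero in $\mathrm D(S)$, and $\mm\to A$ lifts to $K_j$.

Next, $\Tor_i^S(\QQ,\mm^j)$ is concentrated in polynomial degree $i+j$.
The inclusion $\mm^{j+1}\to\mm^j$ therefore becomes zero after applying $\QQ\Lo_S-$.
By adjunction, the composition $\mm^{j+1}\to\mm^j\to\QQ\Lo_S\mm^j$ vanishes, and so the inclusion lifts along the multiplication map $\mm\Lo_S\mm^j\to\mm^j$.

It follows by induction on $j$ that $\mm^{j+1}\to A$ lifts to $J_j$, a lift being given by
\[
\mm^{j+1}\longrightarrow\mm\Lo_S\mm^j\longrightarrow K_j\Lo_SJ_{j-1}\longrightarrow J_j .
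\]
Taking $j=c$, we see that $S\to A$ factors through $S/\mm^{c+1}$ in $\mathrm D(S)$.
Since $G_c$ is semifree, this gives a morphism $G_c\to F$ sending $1$ to a cocycle cohomologous to $e$.
That cocycle equals $e$, because $F^{-1}=0$.
\end{proof}

\section{An inequality between Betti numbers}\label{sec:ineq}

Throughout this section we fix integers $c\geq k\geq1$ and a set
\[
Z=\{z_1,\ldots,z_{r-1}\}\subset I:=\{k+1,k+2,\ldots,c+r\}
\]
with $r-1$ elements.
For $s\in\ZZ$ we write
\[
P_Z(s):=\prod_{z\in Z}|s-z|,\qquad \nu_Z(s):=\#\{z\in Z:z<s\}.
\]

\subsection{A test module}

We use the line bundles from which Eisenbud and Schreyer \cite{ES} construct supernatural bundles.
On $(\PP^1)^{r-1}$, put
\[
L(-s):=\mathcal O(z_1-s-1,\ldots,z_{r-1}-s-1).
\]
By the K\"unneth formula, the cohomology of $L(-s)$ has dimension $P_Z(s)$ and is concentrated in degree $\nu_Z(s)$.

The $r$ coefficients of a product of $r-1$ linear binary forms are sections of $\mathcal O(1,\ldots,1)$ with no common zero.
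We identify them with $x_1,\ldots,x_r$.
Let $C_s$ be the \v Cech complex of $L(-s)$ for the affine cover by the sets $\{x_i\neq0\}$, with $q$-cochains placed in degree $q-2s$.
Multiplication by $x_i$ maps $C_s$ to $C_{s-1}$, so we get dg $S$-modules
\[
C:=\bigoplus_{s\in\ZZ}C_s\quad\supset\quad C_{\leq t}:=\bigoplus_{s\leq t}C_s .
\]

\begin{lem}\label{lem:dies}
For every $u\in H^0(C_0)$, the cocycle $1\otimes u$ is a coboundary in $G_c\otimes_SC_{\leq c+r}$.
\end{lem}

\begin{proof}
The filtration of $C$ by \v Cech degree is finite, and its graded pieces are direct sums of modules $M$ on which some $x_i$ is invertible.
For such a module, $\Tor^S_*(S/\mm^{c+1},M)=0$.
Hence $G_c\otimes_SC$ is acyclic.

If $g\in G_c$ has polynomial degree $j$, give $g\otimes C_s$ the weight $s-j$.
This defines a grading of $G_c\otimes_SC$ preserved by the differential, so the part of weight $0$ is acyclic.
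This part contains $1\otimes u$.
It is contained in $G_c\otimes_SC_{\leq c+r}$, since the generators of $G_c$ have polynomial degree at most $c+r$.
\end{proof}

\subsection{The inequality}

\begin{prop}\label{prop:key}
Let $F$ be a module of type $(k,c)$.
Then
\begin{equation}\label{eq:key}
P_Z(0)\leq\sum_{s\in I\setminus Z}P_Z(s)\,\beta_{2s-1-\nu_Z(s)}.
\end{equation}
\end{prop}

\begin{proof}
Write $\Phi_t=F\otimes_SC_{\leq t}$.
By minimality, $\Phi_t/\Phi_{t-1}$ is the complex $W\otimes C_t$, with zero differential on $W$.
Consider the map
\[
\iota\colon H^0(C_0)\longrightarrow H^0(\Phi_k),\qquad u\longmapsto[e\otimes u].
\]

We claim that $\iota$ is injective.
Let $p\colon C\to C_0$ be the projection, and define $\lambda\colon\Phi_k\to C_0$ by $\lambda(f\otimes y)=p(\varepsilon(f)y)$.
By (A), for $y\in C_{\leq k}$ we have $\varepsilon(df)y\in\mm^{k+1}C_{\leq k}\subseteq C_{\leq-1}$.
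So $\lambda$ is a chain map, and the claim follows from $\lambda(e\otimes u)=u$.

On the other hand, by (B) and Lemma~\ref{lem:dies}, the image of $\iota$ goes to zero in $H^0(\Phi_{c+r})$.
The long exact sequences of the filtration now give
\[
P_Z(0)=\dim H^0(C_0)\leq\dim H^{-1}(\Phi_{c+r}/\Phi_k)\leq\sum_{s\in I}\dim H^{-1}(W\otimes C_s).
\]
The cohomology of $C_s$ has dimension $P_Z(s)$ and lies in degree $\nu_Z(s)-2s$.
Hence the last sum is the right hand side of \eqref{eq:key}.
\end{proof}

\begin{rem}\label{rem:indices}
For $s\in I$ we have $\nu_Z(s)\leq s-k-1$.
So only Betti numbers of positive degree occur in \eqref{eq:key}, and the sum of all these is at most $\rk F-1$.
\end{rem}

\section{Summing the inequalities}\label{sec:sum}

To bound the total rank we let $Z$ vary.
In the range $c\leq2k$ it is enough to use the sets whose complement in $I$ is an interval.
To reach $c=3k$ we use all of them.

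\subsection{Modules of type $(k,2k)$}

\begin{prop}\label{prop:2k}
A module of type $(k,2k)$ has rank at least $2^r$.
\end{prop}

\begin{proof}
For $0\leq i\leq r-1$, take $Z=I\setminus\{k+1+i,\ldots,2k+1+i\}$.
For $0\leq j\leq k$, put
\[
p_{ij}:=\binom{i+j}{j}\binom{r-1-i+k-j}{k-j}\binom{r-1+k}{k}^{-1}.
\]
At the point $s=k+1+i+j$ we have $\nu_Z(s)=i$, and
\[
P_Z(s)=i!\,(r-1-i)!\binom{r-1+k}{k}p_{ij},\qquad
P_Z(0)=\frac{(k+i)!}{k!}\cdot\frac{(2k+r)!}{(2k+1+i)!}.
\]
So \eqref{eq:key} becomes
\begin{equation}\label{eq:paths}
\sum_{j=0}^kp_{ij}\,\beta_{2k+1+i+2j}\geq\binom{r}{i+1}\frac{\eta_i}{\eta_{r-1}},\qquad\text{where }\ \eta_i:=\frac{(i+1)\,(k+i)!}{(2k+1+i)!}.
\end{equation}
The sequence $\eta_i$ is non-increasing, since
\[
(i+1)(2k+2+i)-(i+2)(k+1+i)=ki\geq0.
\]
Hence the right hand side of \eqref{eq:paths} is at least $\binom r{i+1}$.

Now $p_{ij}$ is the proportion of the monotone lattice paths from $(0,0)$ to $(r-1,k)$ that pass through $(i,j)$.
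Such a path meets each line $i+2j=m$ at most once, so $\sum_{i+2j=m}p_{ij}\leq1$.
Summing \eqref{eq:paths} over $i$ and using Remark~\ref{rem:indices}, we obtain $\rk F-1\geq2^r-1$.
\end{proof}

\subsection{Modules of type $(k,3k)$}

For a finite set $E$ of integers, let $\Delta(E)$ be the product of the differences $b-a$ over all pairs $a<b$ in $E$.

\begin{lem}\label{lem:tableaux}
Let $I$ be a set of $r+2k$ consecutive integers, and let $\Sigma_n$ be the sum of $\Delta(E)$ over the subsets $E\subset I$ with $n$ elements.
Then
\[
\frac{\Sigma_{r-1}}{\Sigma_r}=\frac{2^{r-1}}{(r-1)!}\prod_{j=1}^k\frac{2j-1}{2r+2j-1}.
\]
\end{lem}

\begin{proof}
Subsets of $I$ with $n$ elements correspond to partitions with at most $n$ parts, each at most $p=|I|-n$.
By Weyl's dimension formula, $\Delta(E)/\prod_{j<n}j!$ counts the semistandard tableaux of the corresponding shape with entries at most $n$.
The total number of these tableaux is given by the Bender--Knuth formula, proved in \cite{Go}:
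\[
\frac{\Sigma_n}{\prod_{j<n}j!}=B(n,p):=\prod_{1\leq i\leq j\leq n}\frac{p+i+j-1}{i+j-1}.
\]
The factors with $i<j$ in the numerator of $B(r,2k)$ are exactly the factors in the numerator of $B(r-1,2k+1)$.
Therefore
\[
\frac{\Sigma_{r-1}}{\Sigma_r}=\frac{B(r-1,2k+1)}{(r-1)!\,B(r,2k)}=\frac{1}{(r-1)!}\prod_{i=1}^r\frac{r+i-1}{2k+2i-1}.
\]
We conclude using the identity $\prod_{i=1}^r(r+i-1)=2^{r-1}\prod_{i=1}^r(2i-1)$.
\end{proof}

\begin{prop}\label{prop:3k}
Let $F$ be a module of type $(k,3k)$.
Then $\rk F\geq1+\Psi(k,r)\,2^r$, where
\[
\Psi(k,r):=\binom{2k}{k}\,\frac{r(r+1)\cdots(r+3k)}{(r+4k+1)^{2k+1}\prod_{j=1}^k\left(r+j-\frac12\right)}.
\]
\end{prop}

\begin{proof}
Here $I=\{k+1,\ldots,3k+r\}$.
Multiply \eqref{eq:key} by $\Delta(Z)$ and sum over all $Z$.
Since $\Delta(Z)P_Z(s)=\Delta(Z\cup\{s\})$, we find
\[
\sum_Z\Delta(Z)P_Z(0)\leq\sum_{E=\{s_1<\ldots<s_r\}\subset I}\Delta(E)\sum_{i=1}^r\beta_{2s_i-i}.
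\]
For a given $E$, the indices $2s_i-i$ are positive and distinct.
So the right hand side is at most $(\rk F-1)\Sigma_r$.

To estimate the left hand side, we use the reflection $s\mapsto s^*=r+4k+1-s$ of $I$, which preserves $\Delta$.
We have
\[
P_Z(0)=\frac{(3k+r)!}{k!}\prod_{s\in I\setminus Z}\frac1s,
\]
and $I\setminus Z$ has $2k+1$ elements.
The inequality of arithmetic and geometric means, applied twice, gives
\[
\frac{P_Z(0)+P_{Z^*}(0)}2\geq\frac{(3k+r)!}{k!}\prod_{s\in I\setminus Z}\frac1{\sqrt{ss^*}}\geq\frac{(3k+r)!}{k!}\left(\frac2{r+4k+1}\right)^{2k+1}.
\]
Hence
\[
\rk F-1\geq\frac{(3k+r)!}{k!}\left(\frac2{r+4k+1}\right)^{2k+1}\frac{\Sigma_{r-1}}{\Sigma_r}.
\]
By Lemma~\ref{lem:tableaux}, the last expression equals $\Psi(k,r)\,2^r$.
\end{proof}

For fixed $k$, the factor $\Psi(k,r)$ tends to $\binom{2k}k$ as $r$ grows.
We need an effective form of this.

\begin{lem}\label{lem:Psi}
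If $r\geq k+10$, then $\Psi(k,r)>1$.
\end{lem}

\begin{proof}
The function
\[
\Psi(1,r)=\frac{4r}{2r+1}\cdot\frac{(r+1)(r+2)(r+3)}{(r+5)^3}
\]
is increasing in $r$, and $\Psi(1,11)=96096/94208>1$.

Let $k\geq2$.
In the formula for $\Psi$, we discard the quotients $(r+j)/(r+j-\frac12)$ for $1\leq j\leq k$, and we pair $j$ with $4k+1-j$ for $k<j\leq2k$.
This gives
\[
\Psi(k,r)\geq\binom{2k}k\frac r{r+4k+1}\left(\frac{(r+k+1)(r+3k)}{(r+4k+1)^2}\right)^k.
\]
The right hand side increases with $r$, so it suffices to bound it at $r=k+10$.
Set $y=18k/(5k+11)\geq12/7$.
Then
\[
\frac{(2k+11)(4k+10)}{(5k+11)^2}\geq\frac8{25}\left(1+\frac yk\right),\qquad
\left(1+\frac yk\right)^k\geq\left(1+\frac y2\right)^2>\frac{17}5,
\]
and therefore
\[
\Psi(k,r)>\psi_k:=\frac{17}5\binom{2k}k\left(\frac8{25}\right)^k\frac{k+10}{5k+11}.
\]
We have $\psi_2>1.19$ and $\psi_3>1.11$.
Finally, the ratio
\[
\frac{\psi_{k+1}}{\psi_k}=\frac{16}{25}\cdot\frac{2k+1}{k+1}\left(1-\frac{39}{(k+10)(5k+16)}\right)
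\]
increases with $k$ and exceeds $1.01$ at $k=3$.
\end{proof}

\subsection{Proof of Part~\eqref{item:2} of the Main Theorem}

The minimal Hirsch--Brown model of the action has rank $\dim H^*(X)$.
By Lemmas~\ref{lem:A} and \ref{lem:B}, it has type $(k,2k)$ in case (2a), and type $(k,3k)$ in case (2b).
The first case follows from Proposition~\ref{prop:2k}, and the second from Proposition~\ref{prop:3k} and Lemma~\ref{lem:Psi}.\qed

\section{Orbit spaces of category three}\label{sec:three}

Two things separate Part~\eqref{item:1} from the case $k=1$ of Part~\eqref{item:2}: the ranks $r\leq10$, and the possible presence of $H^1(X)$.
We deal with them in this order.

\subsection{Small rank}

When $r$ is small, we choose $Z$ so that all the Betti numbers in \eqref{eq:key} have degrees of the same parity.
The Euler characteristic then doubles the bound.

\begin{prop}\label{prop:13}
Let $F$ be a module of type $(1,3)$ with $\sum_m(-1)^m\beta_m=0$.
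Then $\rk F\geq2^r$.
\end{prop}

\begin{proof}
For $r\geq11$, this follows from Proposition~\ref{prop:3k} and Lemma~\ref{lem:Psi}.
In the remaining cases it is enough to show that either the even or the odd Betti numbers add up to at least $2^{r-1}$.
For $r=1$ this holds because $\beta_0\geq1$.

For $2\leq r\leq10$ we have $I=\{2,\ldots,r+3\}$, and \eqref{eq:key} involves three Betti numbers.
The table lists our choice of $I\setminus Z$, the resulting inequality, and the lower bound $\sigma$ it gives for the sum of the three Betti numbers.
\[
\begin{array}{c|c|r@{\ \leq\ }l|r}
r&I\setminus Z&\multicolumn{2}{c|}{\text{inequality \eqref{eq:key}}}&\sigma\\ \hline
2&3,4,5&2&\beta_4+2\beta_6+3\beta_8&1\\
3&3,4,5&12&3\beta_4+4\beta_6+3\beta_8&3\\
4&3,4,5&84&12\beta_4+12\beta_6+6\beta_8&7\\
5&3,4,7&480&30\beta_4+16\beta_6+10\beta_{10}&16\\
6&3,6,7&2880&60\beta_4+48\beta_8+60\beta_{10}&48\\
7&3,6,7&28800&420\beta_4+192\beta_8+180\beta_{10}&69\\
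8&4,7,8&178200&840\beta_5+960\beta_9+1080\beta_{11}&165\\
9&4,7,8&2138400&6720\beta_5+4800\beta_9+4320\beta_{11}&319\\
10&4,7,10&22239360&40320\beta_5+9600\beta_9+13440\beta_{13}&552
\end{array}
\]
For $r\leq7$ the degrees are even and $\beta_0+\sigma\geq2^{r-1}$.
For $r\geq8$ they are odd and $\sigma\geq2^{r-1}$.
\end{proof}

\subsection{Proof of Part~\eqref{item:1} of the Main Theorem}

We keep the notation of Section~\ref{subsec:model}, with $x_1,\ldots,x_r$ representing the Chern classes.
After a rational change of basis, there is an integer $n\leq r$ such that $x_1,\ldots,x_n$ are linearly independent in $H^2(Y)$, while $x_i=da_i$ for $i>n$.
Replacing $t_i$ by $t_i-a_i$ for $i>n$ in \eqref{eq:W}, we get
\[
\dim H^*(X)=2^{r-n}\dim H^*\bigl(A\otimes\Lambda(t_1,\ldots,t_n)\bigr).
\]
If $n=0$ we are done.
Otherwise, the second factor is the rank of the minimal resolution $F'$ of $A$ over $\QQ[x_1,\ldots,x_n]$.
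By Lemmas~\ref{lem:A} and \ref{lem:B}, the module $F'$ has type $(1,3)$, and the alternating sum of its Betti numbers is zero.
Proposition~\ref{prop:13} gives $\rk F'\geq2^n$, as required.\qed

\section{Modules of type $(k,3k+1)$}\label{sec:examples}

The complexes of Iyengar and Walker \cite{IW} owe their small rank to the Lefschetz property of a symplectic form in an exterior algebra.
The same property governs the homology of Heisenberg Lie algebras, and in this language the construction can be applied to $S/\mm^{k+1}$ in place of the residue field.

\subsection{The construction}

Fix $k\geq1$ and $n\geq1$, and put $g=2k+1$ and $r=2ng$.
Let $\hh$ be the product of $g$ Heisenberg Lie algebras of dimension $2n+1$.
It has a basis made of generators $x_1,\ldots,x_r$ of polynomial degree $1$ and central elements $\zeta_1,\ldots,\zeta_g$ of polynomial degree $2$.
The $\zeta_j$ form a regular sequence in the enveloping algebra $U$ of $\hh$, with quotient $S$.

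Let $M=S/\mm^{k+1}$, and let $F$ be the minimal graded free resolution of the complex of $S$-modules $S\Lo_UM$.
The $\zeta_j$ act trivially on $M$, so the Koszul complex on them shows that
\begin{equation}\label{eq:homology}
H_j(F)\cong\Lambda^j\langle\zeta_1,\ldots,\zeta_g\rangle\otimes M.
\end{equation}

\begin{lem}\label{lem:extype}
The module $F$ has type $(k,3k+1)$.
\end{lem}

\begin{proof}
By \eqref{eq:homology}, $F$ lies in non-negative homological degrees, $F_0=S$, and $dF_1=\mm^{k+1}$.
So (A) holds, with $e=1\in F_0$ and $\varepsilon$ the projection onto $F_0$.

For (B), we extend $1\mapsto e$ to a map of complexes of graded modules $G_{3k+1}\to F$.
For a generator of homological degree $j+1$, the obstruction is an element of $H_j(F)$ of polynomial degree $3k+j+2$.
By \eqref{eq:homology}, the group $H_j(F)$ vanishes for $j>2k+1$.
For $j\leq2k+1$ it lies in polynomial degrees at most $2j+k\leq3k+j+1$.
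So every obstruction is zero.
\end{proof}

\subsection{Proof of Part~\eqref{item:3} of the Main Theorem}

The rank of $F$ is the dimension of $\Tor_*^U(\QQ,M)=H_*(\hh,M)$.
The module $M$ has a filtration with $\binom{r+k}k$ trivial one-dimensional quotients.
By \cite{Sa}, the $j$-th Betti number of the Heisenberg algebra of dimension $2n+1$ is $\binom{2n}j-\binom{2n}{j-2}$ for $j\leq n$, so by Poincar\'e duality its total Betti number is $\binom{2n+2}{n+1}$.
Hence, for fixed $k$,
\[
\rk F\leq\binom{r+k}k\binom{2n+2}{n+1}^{g}=O\left(r^{k}\cdot\frac{2^r}{r^{g/2}}\right)=O\left(\frac{2^r}{\sqrt r}\right).
\]
Together with Lemma~\ref{lem:extype}, this proves the claim for all large $n$.\qed

\end{document}
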